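\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem*{theo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title{Distortion elements for smooth surface diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a $C^\infty$ diffeomorphism, isotopic to the identity, of a closed orientable surface $S$ of positive genus. Let $d_n$ be the diameter of the image of a fundamental domain under a lift of $f^n$, let $w_n$ measure how much $f^n$ winds tangent vectors, and let $\Lambda_n=\max_{|k|\le n}\|Df^k\|$. For a distortion element, $d_n$, $w_n$ and $\log\Lambda_n$ are sublinear. We prove a partial converse: if
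$$d_n(1+w_n)\log(n\Lambda_n)=o(n),$$
then $f$ is distorted in $\Diff_0^\infty(S)$. We also prove that a skew product of the torus with $\sum_j 2^{-j}\log\Lambda_{2^j}<\infty$ is distorted if and only if it is a pseudo-rotation. Finally, we show that displacement and derivative growth really do multiply in the word length of a diffeomorphism.
\end{abstract}

\section{Introduction}

An element $g$ of a group is \emph{distorted} if it lies in the subgroup generated by a finite set $\mathcal G$ whose word length satisfies $l_{\mathcal G}(g^n)=o(n)$. Group morphisms preserve this property. Hence any description of the distortion elements of a diffeomorphism group restricts the actions of nilpotent groups, of Baumslag--Solitar groups and of non-uniform lattices of higher rank. The model for such results is the following.

\begin{theo}[Polterovich \cite{Pol}, Franks--Handel \cite{FH}]
On a closed orientable surface of genus at least two, a distortion element of the group of area-preserving $C^1$ diffeomorphisms has finite order.
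\end{theo}

Without an invariant area there are many distortion elements, and the problem becomes that of recognizing them. Every element of $\mathrm{Homeo}_0(\mathbb S^2)$ is distorted \cite{CF}. On a closed orientable surface $S$ of positive genus, distortion forces the diameter $d_n$ of the iterates of a fundamental domain to be sublinear, and there is a converse up to a logarithm.

\begin{theo}[Militon \cite{M2}]
If $f\in\mathrm{Homeo}_0(S)$ satisfies $d_n\log d_n=o(n)$, then $f$ is distorted in $\mathrm{Homeo}_0(S)$.
\end{theo}

The proof identifies this diameter with the fragmentation length, up to constants; see \cite{MR} for the resulting large scale geometry. On surfaces with boundary the logarithm was removed in \cite{M3}.

The smooth problem is set aside as difficult in \cite{M2}, because derivatives give further obstructions. It has since been solved on the circle, and on the line with compact supports, by Eynard-Bontemps and Militon \cite{EM}. In dimension one the answer depends on the regularity \cite{Nav,EN}. In dimension two, the general sufficient conditions known to us require iterates or conjugates of $f$ to approach the identity or an isometry in the $C^\infty$ topology \cite{Avi,M1,EM}.

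In this article we give a geometric criterion for distortion in $\Diff_0^\infty(S)$. It involves only the first derivative, and it uses no recurrence and no conjugacy. It is stated in terms of three quantities whose sublinearity is necessary. We do not prove that their separate sublinearity is sufficient, so the full characterization remains open. We come close to it for skew products.

The results are stated in Section 2. In Sections 3 and 4 we cut a diffeomorphism into factors which preserve one coordinate, with polynomial bounds on all derivatives. In Section 5 we write each factor as a word of logarithmic length. The criterion follows in Section 6. Section 7 contains a lower bound for word lengths and the case of skew products. The last section gives an example.

\section{Notations and results}

From now on, $S$ is the flat torus $\T^2=\R^2/\Z^2$ or a closed oriented hyperbolic surface. Its universal cover $\tilde S\subset\mathbb C$ is the plane or the upper half-plane. Fix a compact fundamental domain $D_0$. For $F\in\Diff_0^1(S)$, let $\tilde F$ be a lift obtained from an isotopy, and set
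$$d(F)=\mathrm{diam}\,\tilde F(D_0).$$
This number is bounded away from $0$. We can assume that $\tilde F(D_0)$ meets $D_0$ (in higher genus, by the Lefschetz theorem). Then $\tilde F$ moves every point by $O(d(F))$.

An \emph{angle function} of an orientation-preserving diffeomorphism $h$ between planar domains is a continuous function $\vartheta$ on nonzero tangent vectors such that $\arg Dh(v)=\arg v+\vartheta(v)$ modulo $2\pi$. It varies by less than $\pi$ on each tangent plane. The \emph{winding} $w(F)$ is the oscillation $\sup\vartheta-\inf\vartheta$ of an angle function of $\tilde F$. It is finite, because $\tilde F$ commutes with the deck transformations, whose angle functions have oscillation at most $2\pi$. Angle functions add under composition, so $w(F^{-1})=w(F)$ and $w(FF')\le w(F)+w(F')$.

For $f\in\Diff_0^1(S)$ we put
$$d_n=d(f^n),\qquad w_n=w(f^n),\qquad \Lambda_n=\max_{|k|\le n}\|Df^k\|_\infty .$$

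\begin{proposition}\label{necessary}
If $f$ belongs to the group generated by a finite set $\mathcal G\subset\Diff_0^1(S)$, then $d_n$, $w_n$ and $\log\|Df^{\pm n}\|_\infty$ are $O(1+l_{\mathcal G}(f^n))$. In particular $d_n$, $w_n$ and $\log\Lambda_n$ are $o(n)$ when $f$ is distorted.
\end{proposition}

\begin{proof}
The maximal displacement of a lift, the winding and $\log\|D\cdot\|_\infty$ are subadditive.
\end{proof}

Here is our main result.

\begin{theorem}\label{main}
Let $f\in\Diff_0^\infty(S)$. If
$$\liminf_{n\to\infty}\frac{d_n(1+w_n)\log(n\Lambda_n)}{n}=0,$$
then $f$ is distorted in $\Diff_0^\infty(S)$.
\end{theorem}

When the winding is bounded and the derivative grows polynomially, the condition $d_n\log n=o(n)$ is sufficient. This is essentially the condition of \cite{M2}. Together with Proposition \ref{necessary}, the theorem gives the following.

\begin{corollary}
Let $f\in\Diff_0^\infty(S)$.
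\begin{enumerate}
\item If $d_n$ and $w_n$ are bounded, then distortion in $\Diff_0^\infty(S)$, distortion in $\Diff_0^1(S)$ and the condition $\log\Lambda_n=o(n)$ are equivalent.
\item If $l_{\mathcal G}(f^n)=o(n^{1/3})$ for a finite set $\mathcal G\subset\Diff_0^1(S)$, then $f$ is distorted in $\Diff_0^\infty(S)$.
\end{enumerate}
\end{corollary}

For skew products, the conditions on $d_n$ and on $\Lambda_n$ can be separated.

\begin{theorem}\label{skew}
Let $f\in\Diff_0^\infty(\T^2)$ have the form $f(x,y)=(f_y(x),P(y))$, and suppose that $\sum_j2^{-j}\log\Lambda_{2^j}<\infty$. Then $f$ is distorted in $\Diff_0^\infty(\T^2)$ if and only if $d_n=o(n)$, that is, if and only if its rotation set is a point.
\end{theorem}

The series converges as soon as $\log\Lambda_n=O(n/\log^2n)$, while $\log\Lambda_n=o(n)$ is necessary. If $P$ is an irrational rotation, the rotation set is always a point \cite{Her}.

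Both theorems rest on an estimate for word lengths, for which we need a convention. All objects will depend on a parameter, to which a number $R\ge2$ is attached. An object is \emph{fixed} if it does not depend on the parameter. Constants never depend on the parameter, nor on auxiliary indices. A positive number is \emph{moderate} if it is at most $R^C$, and \emph{not too small} if its inverse is moderate. A smooth map is \emph{moderate} if each of its $C^r$ norms $\|\cdot\|_r$ is at most $R^{C_r}$. For diffeomorphisms, embeddings and charts, we also require the inverse of the differential to be moderate. Inverses and bounded products of moderate diffeomorphisms are moderate.

\begin{theorem}\label{words}
There is a finite set $\Sigma\subset\Diff_0^\infty(S)$ with the following property. Let $F\in\Diff_0^\infty(S)$ be moderate and let $r\ge1$. There exist $\sigma,e\in\Diff_0^\infty(S)$, at $C^r$ distance at most $1/R$ from the identity, such that
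$$l_{\Sigma\cup\{\sigma,e\}}(F)=O\big(d(F)(1+w(F))\log R\big).$$
\end{theorem}

By analogy with homeomorphisms, one could expect the sum $d(F)+w(F)+\log R$ here. This is false.

\begin{theorem}\label{lower}
Let $N\ge K\ge2$ be integers and $D\ge1$. If the shear $(x,y)\mapsto(x+D\cos2\pi Ny,y)$ is a product of $T$ elements of $\Diff_0^1(\T^2)$ whose differentials have norm at most $K$, then
$$T\ge\Big(\frac{2D}5-1\Big)\Big\lfloor\frac{\log N}{\log K}\Big\rfloor .$$
\end{theorem}

For $D=m$ and $N=R=2^m$, this shear is moderate, with $d=O(m)$ and $w\le2\pi$, and its length is at least $cm^2$. So the product $d(F)\log R$ in Theorem \ref{words} cannot be improved on the torus.

\section{Case of the disc}

A compactly supported diffeomorphism of $\R^2$ is \emph{horizontal} if it preserves the coordinate $y$, and \emph{fibred} if it preserves one of the two coordinates. Such maps have bounded winding. Decompositions into fibred maps are used near the identity in \cite{HT}. We obtain a global one by making Smale's argument \cite{Sma} quantitative. A piecewise linear analogue appears in \cite{GSV}.

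Let $B_t$ be the closed disc of radius $t$ centred at the origin.

\begin{lemma}\label{straighten}
Let $\Pi$ be a surface obtained from $\R^2$ by replacing $B_1$ with another closed disc $K$. Let $(\omega_1,\omega_2)$ be a coframe on $\Pi$ which equals $(dx,dy)$ outside $K$, and give $\Pi$ the metric $\omega_1^2+\omega_2^2$. Suppose that $K$ has moderate area, and that each ball of some not too small radius lies in a chart where the coframe and its dual are moderate. Then there is a moderate diffeomorphism $(u,v):\Pi\to\R^2$, equal to the identity outside $K\cup B_{50}$, such that $du$ and $dv$ make angles at most $\pi/20$ with $\omega_1$ and $\omega_2$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the convex cone of covectors at angle at most $\pi/20$ from $\omega_1$. By the Poincar\'e--Bendixson theory, a leaf of $\ker\omega_1$ is a proper line which meets each transverse arc at most once. So it has at most one plaque in each flow box. Choose $\delta$, not too small, such that each ball of radius $10\delta$ lies in a flow box where the coframe is almost constant. Then the signed distance to any leaf is smooth and moderate on the $2\delta$-neighbourhood of that leaf, and its differential lies in $\mathcal C$.

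Fix a nondecreasing function $\zeta$ with $\zeta'=1$ on $[-1,1]$ and $\zeta'=0$ outside $[-2,2]$. For each point of a $\delta$-net of $K\cup B_{50}$, take the leaf through this point and the function $\zeta(\text{signed distance}/\delta)$, extended by a constant on each side. The sum $u_0$ of these moderately many functions is moderate. We have $du_0\in\mathcal C$, and $|du_0|\ge1$ on $K\cup B_{50}$.

It remains to obtain the right values at infinity. Fix a function $\lambda$ supported in $B_{40}$, equal to $3$ on $B_2$, with $|d\lambda|\le1/10$. Fix a convex function $\kappa$ which vanishes on $(-\infty,-1/2]$ and satisfies $\kappa(t)-\kappa(-t)=t$. The function
$$\psi=\kappa(x-\lambda)-\kappa(-x-\lambda)$$
equals $x$ outside $B_{40}$, extends by zero over $K$, and satisfies $d\psi\in\mathcal C$. Let $\chi$ be a fixed function equal to $1$ on $K\cup B_{45}$ and to $0$ outside $K\cup B_{50}$. For a suitable $\epsilon$ which is not too small, $u=\psi+\epsilon\chi u_0$ satisfies $du\in\mathcal C$ and $|du|\ge\epsilon/2$.

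Construct $v$ in the same way. The map $(u,v)$ is a proper local diffeomorphism, hence a diffeomorphism.
\end{proof}

\begin{proposition}\label{disc}
A moderate diffeomorphism $F$ of $\R^2$ supported in $B_1$ is a product of $O(1+w(F))$ fibred diffeomorphisms supported in $B_{50}$, with moderate partial products.
\end{proposition}

\begin{proof}
Write $F=(X,Y)$. Let $\theta$ be the determination of the angle from $dx$ to $dX$ which vanishes outside $B_1$. Then $|\theta|\le w(F)+\pi$. Choose $m=O(1+w(F))$ with $|\theta|/m\le\pi/10$. Apply Lemma \ref{straighten} to the coframe $(dx,dy)$ rotated by $j\theta/m$. This gives $(u_j,v_j)$ for $1\le j\le m$, and we set $(u_0,v_0)=(x,y)$. In the sequence
$$(u_0,v_0),\ (u_1,v_0),\ (u_1,v_1),\ \dots,\ (u_m,v_m),\ (X,v_m),\ (X,Y),$$
every term is a moderate diffeomorphism supported in $B_{50}$, by the bounds on the angles. Two consecutive terms share a coordinate, so they differ by a fibred map.
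\end{proof}

The same lemma gives a quantitative Schoenflies theorem.

\begin{lemma}\label{extension}
Let $\Omega\subset\tilde S$ be a closed disc of moderate area. Let $\phi$ be a moderate orientation-preserving embedding of $B_{100}\setminus\mathring B_{1/2}$ in $\Omega$ which sends $\partial B_{100}$ to $\partial\Omega$. There is a moderate diffeomorphism $B_{100}\to\Omega$, equal to $\phi$ outside $B_{50}$, whose angle function stays at bounded distance from the range of that of $\phi$.
\end{lemma}

\begin{proof}
The orthonormal frame of $\tilde S$ parallel to the coordinate axes is invariant under a transitive group of isometries, so it has bounded derivatives. In this frame, write $D\phi$ as a rotation of angle $\theta$ times a triangular matrix with positive diagonal. The angle $\theta$ is single-valued by the Umlaufsatz. Between the radii $1$ and $3/4$, interpolate linearly from $\theta$ to one of its values, and from the triangular matrix to the identity. We obtain a moderate frame on $\Omega$. Glue the exterior of $B_{100}$ to $\Omega$ by $\phi$, apply Lemma \ref{straighten} to the dual coframe, and take the inverse of $(u,v)$. The image of $\partial_x$ is never opposite to the first vector of the frame, which gives the bound on the angle function.
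\end{proof}

\section{Case of closed surfaces}

We will use finitely many fixed oriented charts $\R^2\to S$. A diffeomorphism of $S$ is \emph{fibred} if, in one of these charts, it is horizontal and supported in $(0,1)^2$. Rotating and rescaling charts, this covers all maps which preserve one coordinate of a fixed chart and are supported in a fixed compact part of it. A \emph{chain} for $F$ is a decomposition $F=s_1\cdots s_k$ such that each $s_i$ is fibred or belongs to a fixed finite symmetric subset of $\Diff_0^\infty(S)$, and the partial products $s_1\cdots s_i$ are moderate. The charts and the finite set are those which appear below. They depend only on $S$.

\begin{proposition}\label{chain}
Every moderate $F\in\Diff_0^\infty(S)$ has a chain of length $O(d(F)(1+w(F)))$.
\end{proposition}

\subsection{Systems of curves}

Fix two oriented geodesic multicurves $\alpha$ and $\beta$ which are transverse, cut $S$ into discs, and have at least two crossings on each component. On the torus we take $\alpha=\{y\in\frac12\Z\}$ and $\beta=\{x\in\frac12\Z\}$. In higher genus we take a filling pair of curves. Put $G=\alpha\cup\beta$.

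Fix tubular neighbourhoods of $\alpha$ and $\beta$, with coordinates $(s,y)$ and $(x,s')$, where $y,x\in[-1,1]$ are the normal coordinates. We choose them so that the two systems of coordinates agree, up to signs and translations, on the squares where the neighbourhoods meet. A diffeomorphism is \emph{normal} if it is supported in $\{|y|\le1/2\}$ and changes only $y$, or is supported in $\{|x|\le1/2\}$ and changes only $x$. By cutting its displacement with a function of the other coordinate, we see that a moderate normal diffeomorphism has a chain of bounded length.

A \emph{system} is a finite union of smooth simple closed curves, with only transverse double points, which cuts $S$ into discs. It defines a cell decomposition. It is \emph{moderate} if each ball of some not too small radius lies in a moderate chart where the system is empty, one axis, or both axes. A diffeomorphism is \emph{cellular} for a system if it preserves each oriented cell. Such a map is isotopic to the identity. If the system is fixed, the angle function of a cellular map has bounded oscillation on the lifted system.

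\begin{lemma}\label{chart}
Let $E$ be a fixed system. Let $h\in\Diff_0^\infty(S)$, not necessarily moderate, be such that $h(E)$ is moderate, and let $W$ be the oscillation of its angle function on the lift of $E$. There is a moderate $\Psi\in\Diff_0^\infty(S)$ such that $h^{-1}\Psi$ is cellular for $E$ and $w(\Psi)\le W+C$.
\end{lemma}

\begin{proof}
Near a vertex of $h(E)$, use the signed distances to the two curves as coordinates. Along an edge, use the signed distance to the edge, and a longitudinal coordinate which interpolates between arclength and the coordinates chosen at the ends. Do the same for $E$, and rescale. This gives a moderate embedding of a fixed regular neighbourhood of $E$ onto a thin neighbourhood of $h(E)$, which matches the cells as $h$ does. It sends the lines parallel to an edge to curves almost parallel to the image edge. So its angle function stays at bounded distance from the values of that of $h$ on the lift of $E$. Now lift each face and fill it with Lemma \ref{extension}.
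\end{proof}

\begin{lemma}\label{cellular}
A moderate diffeomorphism $c$ which is cellular for $G$ has a chain of length $O(1+w(c))$.
\end{lemma}

\begin{proof}
In this proof, ``near'' refers to neighbourhoods of not too small width. The function $\eta=y\circ c$ vanishes on $\alpha$, and $\partial_y\eta$ is not too small near $\alpha$. Define $\tilde\eta$ by $\tilde\eta(s,0)=0$ and
$$\partial_y\tilde\eta=1+\chi(y/\delta)(\partial_y\eta-1)-\kappa_\pm(s)\zeta(y)\qquad(\pm y\ge0).$$
Here $\chi$ is a cutoff function equal to $1$ around $0$, and $\zeta$ is a fixed even bump function supported in $1/4\le|y|\le1/2$. The coefficients $\kappa_\pm=O(\delta R^C)$ are chosen so that $\tilde\eta=y$ for $|y|\ge1/2$. For a suitable $\delta$, the map $(s,\tilde\eta)$ is a moderate normal diffeomorphism, and it is cellular. Composing $c$ on the right with its inverse, we may assume that $c$ preserves $y$ near $\alpha$. In the same way, and without losing this property, we may assume that $c$ preserves $x$ near $\beta$.

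Now $c$ is the identity near the vertices. Along an edge of $\alpha$ it has the form $(\psi(s,y),y)$. It agrees near this edge with the fibred map $(s+\chi(y/\delta')(\psi-s),y)$, and the edges of $\beta$ are similar. So we may assume that $c$ is the identity near $G$. After conjugating by two moderate normal diffeomorphisms, $c$ is the identity on $\{|y|\le1/4\}\cup\{|x|\le1/4\}$. It is then supported in fixed discs, one in each face. These operations changed the winding by a bounded amount, and Proposition \ref{disc} concludes.
\end{proof}

\subsection{Removing bigons}

A \emph{position} is a pair $(a,b)=(h(\alpha),h(\beta))$ with $h\in\Diff_0^\infty(S)$. We also write it $h(G)$, and we label its cells by those of $G$. The lifts of the components of $a$ and $b$ are the \emph{$a$-walls} and the \emph{$b$-walls}. Walls of the same family are disjoint, and walls of different families meet at most once. Let $\gamma$ be $\alpha$ or $\beta$, and assume general position. The position is \emph{taut} for $\gamma$ if each lift $\ell$ of a component of $\gamma$ crosses each wall at most once.

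An \emph{excursion} is an arc of $\ell$ between two consecutive crossings of a wall $H$. Its \emph{depth} is one plus the largest number of walls of the family of $H$ which separate one of its points from $H$. An excursion of depth one bounds, with an arc of $H$, a disc which we call a \emph{bigon}. Its interior meets no wall of the family of $H$. It is a left or a right bigon according to the side of $H$ on which it lies. It is \emph{clean} if the walls of the other family meet it only in arcs which join its two sides.

Two left $a$-bigons are nested or disjoint. Hence the maximal clean ones project to disjoint embedded discs in $S$. The \emph{left sweep of $a$} pushes $a$ slightly to the left and across these discs, and keeps $b$. The new multicurve $a'$ is disjoint from $a$, and $b$ crosses the annuli between $a$ and $a'$ from side to side. So $(a',b)$ is a position. The three other sweeps are defined likewise. In each case the union of the old and the new position is the image of a fixed system $G\cup g(G)$, where $g$ is one of four fixed normal diffeomorphisms.

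\begin{lemma}\label{sweeps}
The position $F(G)$ can be made taut for $\gamma$ by $O(d(F))$ sweeps. If it was taut for the other multicurve of $G$, it remains so.
\end{lemma}

\begin{proof}
For the last claim, a lift of the other multicurve meets each side of a bigon at most once. So it crosses the bigon from side to side, and a sweep does not change its number of crossings with any wall.

Along $\ell$, a sweep deletes the two corners of each bigon that it removes, and keeps the order of the other crossings. This has the following consequence.

\smallskip
$(*)$ \emph{Fix a wall $H$, a side of $H$ and an arc of $\ell$. Let $m$ be the largest depth of an excursion of this arc on this side of $H$. Then $m$ never increases. It decreases after a left sweep and a right sweep of the family of $H$, if each of them removes all the bigons of its type which lie on these excursions.}
\smallskip

Indeed, a crossing by which such an excursion reaches depth $m$ remains, as long as it survives, a corner of a bigon of one and the same type.

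Initially all depths are $O(d(F))$. To see this, transport the picture by $\tilde h^{-1}$, so that the walls become geodesics and $\ell$ becomes a curve $\ell'$. For $h=F$, each point of $\ell'$ is at distance $O(d(F))$ from the corresponding point of the geodesic $\ell$, and the distance to a wall is convex along $\ell$. We use this transported picture for the rest of the proof.

Fix a large integer $k$. Call a bigon \emph{small} if its excursion meets at most $k$ walls of the other family. Let $I$ be the excursion of a small $a$-bigon. A $b$-bigon whose excursion lies in $I$ meets no $a$-wall, since such a wall would cross a $b$-wall twice. So it is clean. By $(*)$, after $2k$ sweeps of $b$, alternately left and right, $I$ crosses each $b$-wall at most once, and our $a$-bigon is clean. Therefore $2k+1$ sweeps remove all the small bigons of a given family and a given side. We call this a \emph{round}.

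If one family has no excursions, all bigons of the other are clean, and $O(d(F))$ sweeps finish the proof. It remains to reach this situation.

\emph{The torus.} We adapt the dichotomy of \cite[Section 6]{M2}: at every moment, all the bigons of one of the two families are small. Otherwise one excursion lies in a horizontal strip of the grid and crosses two consecutive squares from left to right. Another lies in a vertical strip and crosses two consecutive squares from bottom to top. After an integer translation they cross the same square, which is impossible since $\gamma$ is embedded. So we perform rounds for a family whose bigons are all small, alternating the sides for each family. By $(*)$, two rounds for the same family decrease its largest depth.

\emph{Higher genus.} Let $\varrho=O(d(F))$ be the largest distance from a geodesic $\ell$ to a wall crossed by $\ell'$. The curve $\ell'$ stays within $\varrho+c_0$ of $\ell$, where $c_0$ bounds the diameters of the faces. Suppose that $\varrho\ge2$, and let $H$ be a wall at distance at least $\varrho-1$ from $\ell$. In the hyperbolic plane, the part of the $(\varrho+c_0)$-neighbourhood of $\ell$ which lies beyond $H$ has diameter bounded in terms of $c_0$. So, for $k$ large, the excursions beyond $H$ have depth at most $k$ and carry only small bigons. By $(*)$, $4k$ rounds remove all the crossings with all such walls, and $\varrho$ decreases by at least $1$.

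Suppose now that $\varrho<2$, and say $\gamma=\alpha$. The $b$-walls which cross $\ell$ cut its $(2+c_0)$-neighbourhood into bounded pieces. Hence all $b$-bigons are small, and $O(d(F))$ rounds remove all the $b$-excursions.
\end{proof}

The next lemma shows that the complexity of the curves does not accumulate.

\begin{lemma}\label{drawing}
Suppose that $F$ and the system $\Theta=G\cup F(G)$ are moderate. The positions $F(G)=G_0,G_1,\dots,G_p$ of Lemma \ref{sweeps}, with $G_j=h_j(G)$, can be drawn so that:
\begin{enumerate}
\item each system $G_j\cup G_{j+1}$ is moderate;
\item the union of $G_p$ with those multicurves of $G$ for which it is taut is moderate;
\item the angle function of $h_j$ has oscillation at most $w(F)+C$ on the lift of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a thin neighbourhood of $\Theta$ made of discs around the vertices and bands along the edges, with moderate coordinates. Each disc is round in an almost affine chart where $\Theta$ is the union of the axes. Each band is foliated by \emph{strands}, which are almost parallel to the edge and reach the discs radially.

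A new multicurve follows its predecessor or $\gamma$, and it passes from one to the other only at crossings. By induction, we can draw it as a union of unused strands and of arcs in the discs, so that all crossings lie in the discs. Its number of strands exceeds that of its predecessor by at most the number of edges of $\Theta$. As $p$ is moderate, so is the total number of strands.

Respace the strands in each band, keeping their order and the edge of $\Theta$, so that their distances are not too small. Replace each arc in a disc by the circular arc with the same ends which is orthogonal to the boundary. Smooth the junctions at a smaller scale. The curves of $\Theta$ do not change.

Each system in (1) or (2) consists of two families of disjoint curves; for (2), note that tautness for $\alpha$ makes $a$ disjoint from $\alpha$, and likewise for $\beta$. Two of its arcs in a disc cross at most once. So its pattern in a disc is determined by the endpoints, and the replacement changes it by an isotopy. After the replacement, the distances between disjoint arcs and the angles between crossing arcs are not too small. This proves (1) and (2).

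For (3), follow along the sweeps a determination of the argument of the tangent vector to the walls. On a strand which comes from $G_0$ by successive parallel copies, it stays within $1$ of its initial value. Every surviving crossing with $\gamma$ lies between two such strands. So each detour around a bigon starts from one of them. It then follows a geodesic, along which the argument varies by at most $\pi$. Later copies of the detour keep these values up to $1$, and a circular arc adds a bounded amount.
\end{proof}

\begin{proof}[Proof of Proposition \ref{chain}]
We first arrange transversality. Let $E$ be a moderate system. The points of $E$ where the derivative of $y$ along $E$ is at most $\delta$ are covered by moderately many arcs on which it is at most $2\delta$. Their images under $y$ have total length $O(\delta R^C)$. So there is a small $t$ whose distance to these images, and to the ordinates of the vertices, is not too small. Then $E\cup\{y=t\}$ is moderate. The same holds for $x$. Hence, after composing $F$ on the left with two moderate normal diffeomorphisms, $G\cup F(G)$ is moderate.

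Apply Lemmas \ref{sweeps} and \ref{drawing} with $\gamma=\alpha$. Let $G\cup g_j(G)$ be the model of $G_j\cup G_{j+1}$. Lemma \ref{chart} gives moderate diffeomorphisms $\Psi_j$, with $w(\Psi_j)=O(1+w(F))$, such that $\Psi_j(G)=G_j$ and $\Psi_jg_j(G)=G_{j+1}$ cell by cell. The maps $c_0=F^{-1}\Psi_0$ and $c_j=(\Psi_{j-1}g_{j-1})^{-1}\Psi_j$ are cellular, and
$$F'=\Psi_{p-1}g_{p-1}=F\,c_0\,g_0\,c_1\,g_1\cdots c_{p-1}\,g_{p-1}.$$
The partial products on the right are moderate. By Lemma \ref{cellular}, $F^{-1}F'$ has a chain of the required length. Moreover $w(F')=O(1+w(F))$, and $d(F')=O(d(F))$ because each $c_jg_j$ has a lift with bounded displacement.

Compose $F'$ with a normal diffeomorphism along $\beta$, which preserves $\alpha$, to make $G\cup F'(G)$ moderate. Repeat the argument with $\gamma=\beta$. We are left with a moderate $F''$ such that $w(F'')=O(1+w(F))$, the position $F''(G)$ is taut for both multicurves, and $G\cup F''(G)$ is moderate.

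A wall of a taut position crosses a lift of a curve of $G$ exactly when the corresponding geodesics cross. So the number of crossings with $G$ is bounded. Up to cellular diffeomorphisms there are thus finitely many taut positions, and we fix representatives $g(G)$. Write $F''(G)=hg(G)$ cell by cell, with $h$ cellular. The angle function of $h$ has oscillation $O(1+w(F))$ on the lift of $G\cup g(G)$. By Lemma \ref{chart}, $F''=\Psi gc$, where $\Psi$ and $c$ are moderate, cellular and of winding $O(1+w(F))$. Lemma \ref{cellular} concludes.
\end{proof}

\section{Short words for fibred diffeomorphisms}

A shear can be conjugated very close to the identity by a word of logarithmic length. So one small diffeomorphism can store many functions of one variable. We show that these functions suffice to rebuild any fibred map. We write $[g,h]=ghg^{-1}h^{-1}$, and $\tau_b$ denotes the translation $x\mapsto x+b$.

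\subsection{Exact words}

Let $Q=[-100,100]^2$ and $\mu(y)=2y/(1+y)$. The \emph{elementary maps} are
$$H_\phi=(x+\phi(y),y),\quad V_\phi=(x,y+\phi(x)),\quad(2^{\pm k}x,y),\quad(x,2^{\pm k}y),\quad(x,\mu^k(y)),$$
where $\phi$ is moderate and $0\le k=O(\log R)$. The last one is defined for $0\le y\le1$. A map is \emph{admissible} on a compact set $Z$ if it is a composition of boundedly many elementary maps, such that $Z$ and its successive images stay in $Q$ and in the domain of the next map.

Fix a diffeomorphism $t$ of $\R$ supported in $[-30,30]$, with $t(x)=x/2$ on $[-20,20]$. Fix another one, $t_1\ne\id$, supported in $(0,1)$. Let $T$ and $T_1$ be horizontal diffeomorphisms supported in $[-30,30]\times[-4,4]$, equal to $(t(x),y)$ and $(t_1(x),y)$ for $|y|\le3$.

An \emph{exact word} is a diffeomorphism obtained from $T_1$ and the powers $T^k$, $k=O(\log R)$, by a bounded number of the following operations: product, inverse, and conjugation of a diffeomorphism by a map which is admissible on its support. A moderate diffeomorphism is \emph{short} if, for all $r$ and $A$, it is at $C^r$ distance at most $R^{-A}$ from an exact word. The constants of this word may depend on $r$ and $A$. Bounded products and inverses of short diffeomorphisms are short. So is a moderate diffeomorphism which can be approximated in this sense by short ones.

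\begin{lemma}\label{storage}
There is a finite set $\Sigma_0$ of compactly supported diffeomorphisms of $\R^2$ with the following property. Given $r$, $A$ and moderately many exact words, there is a diffeomorphism $\sigma$, supported in a fixed compact set, such that $\|\sigma-\id\|_r\le R^{-A}$ and each of the words has length $O(\log R)$ in $\Sigma_0\cup\{\sigma\}$.
\end{lemma}

\begin{proof}
A conjugate depends only on the restriction of the conjugating map to the support. So it suffices to find, for each elementary map which occurs, a word of length $O(\log R)$ which agrees with it at the points of $Q$ that it sends into $Q$.

Put in $\Sigma_0$ the maps $T$ and $T_1$, and compactly supported extensions of the following maps: $(x/2,y)$, $q=(x,y/2)$ and the quarter turn on $Q$; the map $(x,\mu(y))$ on $[-100,100]\times[0,1]$; and $p_\pm=(x/2\pm100,y)$ on $[-200,200]\times[-100,100]$. Only the vertical shears $V_{\phi_i}$ remain. We may assume that each $\phi_i$ is supported in $(-200,200)$.

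Choose distinct positive words $P_i$ in $p_\pm$ of a common length $O(\log R)$. They send $(-200,200)$ affinely onto disjoint intervals. Define the moderate function $\Phi$ by $\Phi(P_ix)=\phi_i(x)$, and by $\Phi=0$ elsewhere. Let $\chi$ be a cutoff function equal to $1$ on $[-100,100]$, and set
$$\sigma(x,y)=(x,\ y+2^{-b}\Phi(x)\chi(y)).$$
For a suitable $b=O(\log R)$ this map is as small as required, and $(q^bP_i)^{-1}\sigma(q^bP_i)$ agrees with $V_{\phi_i}$ where needed.
\end{proof}

\begin{lemma}\label{onedim}
Let $J_j\subset[-3,3]$ be intervals whose mutual distances are not too small, and let $\xi_j$ be moderate diffeomorphisms of $\R$ supported in $[-4,4]$. For all $r$ and $A$, some map which is admissible on $\bigcup_j[-40,40]\times J_j$ is $R^{-A}$-close in $C^r$ to $(\xi_j(x),y)$ on each of these rectangles.
\end{lemma}

\begin{proof}
Contract the variable $x$, and apply a horizontal shear which is a translation near each $J_j$. The rectangles then have disjoint projections on the $x$-axis, inside $[0,1]$. So it suffices to approximate $(\xi(x),y)$ on $[0,1]\times[-3,3]$, for a single moderate $\xi$ supported in $[0,1]$.

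Choose a moderate $K=2^k$ with $4/K\le(\xi^{-1})'\le K/4$. Since $(\mu^k)'(y)=K/(1+(K-1)y)^2$, the moderate function
$$h=\big(\sqrt{K(\xi^{-1})'}-1\big)/(K-1)$$
takes its values in $[1/K,1/2]$ and satisfies $(\mu^k)'(h)\,(\xi^{-1})'=1$. Let $\eta$ be a negative power of $2$ which is not too small. Multiply $y$ by $\eta$, apply $V_{\xi-\id}$, and then apply $(x+y,y)$. The point $(x,y)$ goes to $(X,X-x)$, where $X=\xi(x)+\eta y$. The shear $V_{\xi^{-1}-\id+h}$ turns the second coordinate into
$$h(X)+\xi^{-1}(X)-\xi^{-1}(X-\eta y)=h(X)+\eta y(\xi^{-1})'(X)+O(\eta^2R^C).$$
Now apply $(x,\mu^k(y))$, then $V_{-\mu^k\circ h}$, and divide the second coordinate by $\eta$. The result is $(\xi(x),y)+O(\eta R^{C_r})$ in the $C^r$ norm, where $C_r$ does not depend on $\eta$.
\end{proof}

Let $b$ be a moderate function of $y$, supported in $[-3,3]$, with $|b|\le1$. The commutator $K_b=[H_{2b},T]$ is an exact word. It is horizontal, it is supported in $[-32,32]\times\mathrm{supp}\,b$, and it equals $(x+b(y),y)$ for $|x|\le9$.

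\begin{lemma}\label{block}
In the setting of Lemma \ref{onedim}, suppose that $\bigcup_jJ_j$ contains a neighbourhood of $\mathrm{supp}\,b$ of not too small width. Then the horizontal diffeomorphism which acts by $[\xi_j,\tau_{b(y)}]$ for $y\in J_j$, and trivially elsewhere, is short.
\end{lemma}

\begin{proof}
It equals $\Xi K_b\Xi^{-1}K_b^{-1}$, where $\Xi=(\xi_j(x),y)$ on the rectangles. Replace $\Xi$ by its admissible approximation.
\end{proof}

We call these diffeomorphisms \emph{blocks}.

\subsection{From blocks to all fibred maps}

Fix a function $\chi\ge0$ supported in $[-2/3,2/3]$ with $\sum_j\chi(Y-j)=1$. For moderate integers $M,N\ge1$, put
$$\|v\|_{s,M,N}=\max_{i+j\le s}M^{1-i}N^{-j}\sup|\partial_x^i\partial_y^jv| .$$
This is the $C^s$ distance from $(x+v,y)$ to the identity in the coordinates $(Mx,Ny)$.

\begin{lemma}\label{newton}
For all $r$ and $A$ there are $s$ and $L_0$ with the following property. Let $L=MN\ge L_0$, and let $E=(x+v,y)$ be a moderate diffeomorphism supported in $[-1,2]^2$ with $\|v\|_{s,M,N}\le L^{-1/2}$. Then $E$ is at $C^r$ distance at most $L^{-A}$ from a short diffeomorphism.
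\end{lemma}

\begin{proof}
We use an iteration. Suppose that $\|v\|_{s,M,N'}=O(\epsilon)$, where $\epsilon=L^{-\kappa}$. Put $m=\lceil\kappa\rceil$ and $N''=N'L$. We construct a short horizontal $B$ such that $B^{-1}E=(x+v',y)$ satisfies
$$\|v'\|_{s-m-2,M,N''}=O(\epsilon^{3/2}).$$
The implied constants depend only on $s$, $\kappa$ and the previous constant.

First we remove the mean of $v$. The exact word $[H_b,T_1]$ moves $x$ by $b\,Z(x)+O(b^2)$, where $Z=1-t_1'\circ t_1^{-1}$. We have $\int Z=-\int(t_1'-1)^2\ne0$. Let $b_0(y)=\int v\,dx/\int Z$. Then $v_0=v-b_0Z$ has zero integral on each horizontal line, and its norm is $O(\epsilon)$.

Put $Y=N''y$. By Taylor's formula at the points $Y=j$,
$$v_0=\sum_{k<m}\sum_j\chi(Y-j)(Y-j)^kv_{jk}(x)+O(\epsilon L^{-m})$$
in the norm $\|\cdot\|_{s-m,M,N''}$. Each $v_{jk}$ has zero integral and norm $O(\epsilon)$. Fix $k$ and a parity, and use only the indices $j$ of this parity with $v_{jk}\ne0$. Set
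$$a_j=\epsilon^{-1/2}Mv_{jk},\qquad \xi_j^{-1}(x)=x-\int_{-\infty}^xa_j,\qquad b=\frac{\epsilon^{1/2}}M\sum_j\chi(Y-j)(Y-j)^k .$$
The $\xi_j$ are moderate and compactly supported, so these data define a block. The map $\xi_j\tau_b\xi_j^{-1}$ is the time $b$ of the vector field $(1-a_j)^{-1}\partial_x$. In the coordinates $(Mx,Y)$, both $a_j$ and $Mb$ are $O(\epsilon^{1/2})$, with their derivatives. So the block moves $x$ by $ba_j$, up to an error of norm $O(\epsilon^{3/2})$.

Let $B$ be the product of $[H_{b_0},T_1]$ and of these $2m$ blocks. Displacements of norm $O(\epsilon)$ add under composition, up to $O(\epsilon^2)$ and the loss of one derivative. This proves the claim. For $L$ large, the supports have grown by an arbitrarily small amount.

After $i$ steps we have $E=B_iE_i$, where $B_i$ is short. In the norms with weights $(M,NL^i)$, the displacement of $B_i$ is bounded and that of $E_i$ is $O(L^{-\kappa_i})$, with $\kappa_i=\frac12(\frac32)^i$. Hence $\|E-B_i\|_r=O(L^{-\kappa_i+(i+1)r})$. Choose $i$ with $\kappa_i>(i+1)r+A$, then $s$, then $L_0$.
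\end{proof}

\begin{lemma}\label{commutator}
Let $\Xi$ be a moderate horizontal diffeomorphism supported in $[0,1]^2$, and let $0\le c\le1/2$. Then $[\Xi,\tau_c]$ is short.
\end{lemma}

\begin{proof}
Let $N$ be a large moderate integer. For $0\le j\le N$, let $\xi_j$ be the action of $\Xi$ on the line $y=j/N$. Let $b_0$ and $b_1$ be the sums of the functions $c\chi(Ny-j)$ over the even and over the odd indices, and let $C_0$ and $C_1$ be the corresponding blocks. The diffeomorphism $B=C_0K_{b_0}C_1K_{b_0}^{-1}$ is short. On the line of ordinate $y\in[0,1]$ it acts by
$$\xi_j\,\tau_{b_0}\,\xi_j^{-1}\,\xi_{j'}\,\tau_{b_1}\,\xi_{j'}^{-1}\,\tau_{-c},$$
where $j$ and $j'$ are the even and the odd integer nearest to $Ny$. If we replace $\xi_j$ and $\xi_{j'}$ by the action of $\Xi$ on this line, we obtain $[\Xi,\tau_c]$. Hence the displacement of $B^{-1}[\Xi,\tau_c]$ has norm $\|\cdot\|_{s,1,N}$ at most $R^{C_s}/N$, where $C_s$ does not depend on $N$. When $N$ exceeds a large enough power of $R$, Lemma \ref{newton} applies, and $\|B\|_{r+1}\le N^{r+2}$. So $[\Xi,\tau_c]$ is approximated to every order by short diffeomorphisms.
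\end{proof}

The last step is a telescoping trick, of the kind used in \cite{BIP}.

\begin{proposition}\label{short}
Every moderate horizontal diffeomorphism $\Psi$ supported in $(0,1)^2$ is short.
\end{proposition}

\begin{proof}
Let $M=2^k$ be moderate and large. The maps $\Psi_i=\Psi+\frac iM(\id-\Psi)$, for $0\le i\le M$, are moderate horizontal diffeomorphisms, with constants independent of $M$. Let $\Xi$ act on each rectangle $[\frac iM,\frac{i+1}M]\times[0,1]$ by the affine copy of $\Psi_i$. Then $[\Xi,\tau_{1/M}]$ acts by the copy of $\Psi$ on the first rectangle, and by the copy of $\Psi_i\Psi_{i-1}^{-1}$ on the rectangle of index $i\ge1$. Thus
$$[\Xi,\tau_{1/M}]=T^k\Psi T^{-k}E,$$
where the displacement of $E$ has norm $\|\cdot\|_{s,M,1}$ at most $R^{C_s}/M$. For $M$ large, the other factors of this identity have $C^{r+1}$ norm at most $M^{C_r}$, where $C_r$ depends only on $r$. By Lemmas \ref{newton} and \ref{commutator}, $\Psi$ is approximated to every order by short diffeomorphisms.
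\end{proof}

\section{From words to distortion}

\begin{proof}[Proof of Theorem \ref{words}]
By the disc theorem, each of our charts agrees on $Q$ with the first one, up to a fixed element of $\Diff_0^\infty(S)$. Let $\Sigma$ consist of these elements, of the finite set used in the chains, and of $\Sigma_0$ read in the first chart.

Take a chain $F=s_1\cdots s_k$ given by Proposition \ref{chain}, and put $P_i=s_1\cdots s_i$. The number $k$ is moderate, since $d(F)$ and $w(F)$ are. By Proposition \ref{short}, for each fibred factor there is $e_i$ such that $\|e_i-\id\|_r\le R^{-A}$ and $s_ie_i$ is an exact word. For the other factors put $e_i=\id$. Then
$$(s_1e_1)\cdots(s_ke_k)=eF,\qquad\text{where}\quad e=(P_1e_1P_1^{-1})\cdots(P_ke_kP_k^{-1}).$$
As $k$ and the $P_i$ are moderate, $e$ is $1/R$-close to the identity in $C^r$ when $A$ is large. By Lemma \ref{storage}, there is a single small $\sigma$ such that every $s_ie_i$ has length $O(\log R)$ in $\Sigma\cup\{\sigma\}$.
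\end{proof}

We use the following result of Militon \cite[Lemme 1]{M1}, which extends a lemma of Avila \cite{Avi}.

\begin{lemma}\label{avila}
There are neighbourhoods $\mathcal U_i$ of the identity in $\Diff_0^\infty(S)$ and numbers $k_i\ge1$ with the following property. For every sequence $h_i\in\mathcal U_i$, there is a finite set $\mathcal G\subset\Diff_0^\infty(S)$ such that $l_{\mathcal G}(h_i)\le k_i$ for all $i$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Take $n\ge2$ as the parameter, with $R=n\Lambda_n$. Then $f^n$ is moderate. Indeed, by the chain rule, $D^rf^n$ is a sum of $O(n)$ terms. Each is the product of some $Df^j$, of a derivative of $f$, and of at most $r$ derivatives of order less than $r$ of some $f^k$, with $j,k\le n$. We conclude by induction on $r$.

Fix $i$, and choose $r$ such that $\mathcal U_{2i}\cap\mathcal U_{2i+1}$ contains a $C^r$ ball around the identity. By Theorem \ref{words} and the hypothesis, there is $n_i$ such that $f^{n_i}$ is a word of length at most $n_i/(i\max(k_{2i},k_{2i+1}))$ in $\Sigma$ and two elements $h_{2i},h_{2i+1}$ of this ball. Apply Lemma \ref{avila}, and add $\Sigma$ and $f$ to $\mathcal G$. Then $l_{\mathcal G}(f^{n_i})\le n_i/i$, and $f$ is distorted by subadditivity.
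\end{proof}

\section{Shears and skew products}

Theorems \ref{skew} and \ref{lower} both come from the following count of large oscillations.

\begin{lemma}\label{count}
Let $F_0=\id,F_1,\dots,F_k$ be elements of $\Diff_0^1(\T^2)$ with $\|D(F_{i+1}F_i^{-1})\|_\infty\le\Lambda$. Suppose that $\tilde F_k(x,y)=(X(x,y),P(y))$, and put $\phi(y)=X(0,y)$. A family of intervals $[y,y']$ of the circle, with disjoint interiors and with $|\phi(y')-\phi(y)|\ge5k$, has at most $\Lambda$ elements.
\end{lemma}

\begin{proof}
Let $X_i$ be the first coordinate of $\tilde F_i$. The function $X_{i+1}-X_i$ is defined on the torus. Its total variation along the circle $F_i^{-1}(\{x=0\})$ is at most $\Lambda$. For each interval of the family, this circle contains an arc $c_i$ which crosses the annulus $\R/\Z\times[y,y']$. Let $o_i$ be the oscillation of $X_{i+1}-X_i$ on $c_i$. If there are more than $\Lambda$ intervals, one of them satisfies $\sum_io_i\le k$.

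For this interval, lift $c_i$ to the strip $\R\times[y,y']$, and let $t_i$ be the abscissa of its upper end minus that of its lower end. The lift of $c_i$ meets at least $|t_{i+1}-t_i|-1$ horizontal integer translates of the lift of $c_{i+1}$. These translates lie in distinct integer levels of $X_{i+1}$, while $X_i$ is constant on the lift of $c_i$. Hence $|t_{i+1}-t_i|\le o_i+2$. As $t_0=0$, we get $|t_k|\le3k$. But $|X(x,y)-x-\phi(y)|<1$, so $|\phi(y')-\phi(y)|<|t_k|+2\le5k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $j=\lfloor\log N/\log K\rfloor$. Group the factors into $k=\lceil T/j\rceil$ products of at most $j$ factors, and apply Lemma \ref{count} with $\Lambda=N$. There are $2N$ intervals on which $\phi$ varies by $2D$. So $2D<5k$, and $T>j(k-1)>j(2D/5-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{skew}]
The condition is necessary by Proposition \ref{necessary}. Assume that $d_n=o(n)$. Take $n=2^J$ and $R=n\Lambda_n$, and let $\phi$ be the function attached to $f^n$ in Lemma \ref{count}. It is moderate, and $|\phi|=O(d_n)$. Put $n_j=n/2^j$. Let $j_0$ be the largest $j\le J$ with $n_j\ge d_n$. It tends to infinity with $n$.

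\emph{Decomposition by scales.} Apply Lemma \ref{count} to the powers of $f^{2^j}$. It shows that the circle can be cut into at most $\Lambda_{2^j}+1$ intervals on each of which $\phi$ stays within $5n_j$ of its initial value. Move the cut points to a grid, common to all $j$, whose mesh is not too small and is less than $1/\|\phi'\|_\infty$. We obtain step functions $\phi_j$, with at most $\Lambda_{2^j}+1$ jumps, such that $|\phi-\phi_j|=O(n_j)$. We can take $\phi_{j_0}=0$. Smooth each jump with one fixed profile, on half a mesh.

For a large fixed integer $C$, the function $\psi_j=(\phi_{j+1}-\phi_j)/(Cn_j)$ is bounded by $1/4$. It has at most $N_j=2\Lambda_{2^{j+1}}+2$ smoothed jumps. Choose a moderate circle diffeomorphism $P_j$ which sends equal and evenly spaced intervals affinely onto these jumps, so that $\bar\psi_j=\psi_j\circ P_j$ satisfies $\|\bar\psi_j\|_r=O(N_j^r)$. Letting $P_j$ act on the variable $y$, we have
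$$f^n=B\prod_{j_0\le j<J}P_j\,H_{\bar\psi_j}^{\,Cn_j}\,P_j^{-1}.$$
The maps $B$ and $P_j$ are moderate, and their values of $d$ and $w$ are bounded. The partial products are moderate. We apply the proof of Theorem \ref{words} to this product, leaving the powers of the shears untouched. The factors $B$ and $P_j^{\pm1}$ then cost $O(J\log R)$ letters in all, with two small letters $\sigma$ and $e$.

\emph{The shears.} We claim that, with one more small letter, $H_{\bar\psi_j}$ has length $O(j+\log N_j)$. Identify the circle of the variable $x$ with the projective line, with affine coordinate $z$, so that translations of $x$ are rotations. For a function $a(y)$, let $U(a)$ be the diffeomorphism $z\mapsto z+a(y)$. In $\mathrm{SL}_2(\R)$, the rotation of angle $\theta$ is the product of an upper, a lower and an upper unipotent matrix, with entries $-\tan\frac\theta2$, $\sin\theta$ and $-\tan\frac\theta2$. Use also a partition of unity in $y$. Then $H_{\bar\psi_j}$ is a product of conjugates, by fixed translations, of six maps $U(a_i)$, $6j\le i<6j+6$. Here $a_i$ is supported in a fixed interval $I$ and $\|a_i\|_r=O(N_j^r)$.

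Fix an interval $I'$ which is a neighbourhood of $I$, and a diffeomorphism $q$ of the base for which the intervals $q^i(I')$ are disjoint. Let $Z$ be the map $z\mapsto2^{\chi(y)}z$, where $\chi$ equals $1$ on $I$ and is supported in $I'$. Set
$$\sigma'=U\Big(\sum_i2^{-b_i}\,a_i\circ q^{-i}\Big),$$
where $b_i=O(j+\log N_j)$ is so large that the term of index $i$ has $C^r$ norm at most $2^{-i}$. Then $\sigma'$ tends to the identity in $C^r$ as $n\to\infty$, and
$$U(a_i)=Z^{b_i}\,[Z,\ q^{-i}\sigma'q^i]\,Z^{-b_i}.$$
This proves the claim.

\emph{Conclusion.} The length of $f^n$, with respect to a fixed finite set and the three letters $\sigma,e,\sigma'$, is at most
$$C_r\Big(J\log R+n\sum_{j\ge j_0}2^{-j}(j+\log N_j)\Big).$$
The second term is $o(n)$ by hypothesis. The convergence of the series also gives $\liminf J2^{-J}\log\Lambda_{2^J}=0$, so the first term is $o(n)$ along a subsequence. We conclude with Lemma \ref{avila}, as in the proof of Theorem \ref{main}.
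\end{proof}

\section{An example and a question}

Let $v\in\R^2$ be a unit vector whose slope is badly approximable. Let $\rho\ge0$ be a smooth function on $\T^2$ which vanishes only at the origin, near which $\rho(z)=|z|^4$. Let $f$ be the time one of the transitive flow $(f^t)$ of the vector field $\rho v$. Its lift has fixed points and unbounded orbits, so no sequence of iterates tends to the identity. We check that $f$ is distorted in $\Diff_0^\infty(\T^2)$.

The direction $v$ is invariant, so $w_n\le2\pi$. An orbit segment of length $L$ passes, in its middle third, within $C/L$ of the origin. It therefore takes time at least $cL^3$, and $d_n=O(n^{1/3})$. Finally $|\nabla\rho|\le C\rho^{3/4}$, so $\rho^{-3/4}$ has bounded derivative along the flow. The ratio of two values of $\rho$ on an orbit segment of duration $n$ is thus $O(n^{4/3})$. In the basis $(v,v^\perp)$, the matrix $Df^n$ is triangular, with entries
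$$\frac{\rho\circ f^n}{\rho},\qquad\int_0^n\frac{\rho\circ f^n}{\rho\circ f^t}\,(\partial_{v^\perp}\rho)\circ f^t\,dt,\qquad1 .$$
Hence $\Lambda_n=O(n^{7/3})$, and Theorem \ref{main} applies.

We leave the following question open: is $f\in\Diff_0^\infty(S)$ distorted as soon as $d_n$, $w_n$ and $\log\Lambda_n$ are $o(n)$? By Theorem \ref{lower}, a positive answer cannot come from a bound on word length which is linear in these three quantities. It has to use the intermediate iterates, as the proof of Theorem \ref{skew} does.

\end{document}
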